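\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Right}{\mbox{\tt right}}
\newcommand{\Left}{\mbox{\tt left}}
\newcommand{\qed}{\hfill$\Box$}

\title{Near-Optimal Recovery of $N$-Convex Functions\\ by Plain Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Juditsky and Nemirovski on near-optimal estimation of an $N$-convex function of a signal from a finite union of convex compact sets, observed via a good observation scheme. Ordinary bisection, with one test of fixed width per step, meets their guarantee with the same number of observations. Its analysis reduces to the fact that a segment has two endpoints. The same argument removes a factor 2 from their risk bound, and the resulting constant 1 is best possible. The underlying tests are justified without a minimax theorem. We also prove the theorem, as originally stated, for the original estimate.
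\end{abstract}

\section{Introduction}

A basic instance of our problem is the following. We observe
\[
\omega_t=Ax+\xi_t,\qquad \xi_t\sim\cN(0,I_m)\ \mbox{independent},\quad 1\le t\le K,
\]
where the unknown signal $x$ lies in one of $I$ given convex compact sets. We want to estimate $f(x)$, where $f$ is {\sl $N$-convex}: each of its sublevel and superlevel sets is a union of at most $N$ convex compact sets. The main result of Juditsky and Nemirovski \cite[Proposition 4.2]{JN18} (see also \cite[Chapter 3]{JN20}) applies to this model and to every other {\sl good observation scheme}. It says that if some estimate attains accuracy $\bar\rho$ with probability $1-\epsilon$, then their Bisection estimate, which is built by convex programming, attains any accuracy $\rho>2\bar\rho$ with the same probability and a sample that is larger by a logarithmic factor.

For linear $f$, near-optimal estimates were found by Donoho \cite{Don94} and Cai and Low \cite{CL04} in the Gaussian case, and in \cite{JN09} and \cite[Section 3]{JN18} for good observation schemes; see also \cite{PW19}. These results rely on linearity and are not reconsidered here. Estimating a functional by a binary search over tests goes back to Donoho and Liu \cite{DL91}. When all tests use the same sample, such a search meets a difficulty that is absent from noisy binary search with fresh randomness \cite{KK07,GP23}. The test performed at a given step depends on the data, so its error probability does not directly bound the probability of a wrong step. The remedy in \cite{JN18} is to make the trajectory essentially deterministic. Every step tunes and runs two tests, and the search stops when they disagree. The proof, which is the only one we know of, compares the actual run with an idealized one, and imports the properties of the tests from \cite{GJN15}, where they are derived from a saddle point theorem.

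Our main observation is that {\sl the trajectory can be left random}. We use one test per step, as in \cite{DL91}, but keep its width fixed and its position on a dyadic grid. The search may then take many different routes, yet at each depth only two tests are in a position to make it fail. This has three consequences.
\begin{itemize}
\item The tuning of separators, the disagreement rule and the idealized run all disappear, while the guarantee of \cite{JN18} is retained with the same constants.
\item The condition $\rho>2\bar\rho$ can be relaxed to $\rho>\bar\rho$, which is impossible for the estimate of \cite{JN18}.
\item The number of tests to be built is logarithmic in the inverse accuracy.
\end{itemize}
Our second simplification concerns the tests. We obtain their key property from concavity and the Cauchy--Schwarz inequality in a few lines, so that no result of \cite{GJN15} or \cite{JN18} is assumed. The tests themselves are those of \cite{GJN15}, and the idea of taking a union bound over a short, data-independent list of tests comes from \cite{JN18}.

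Section \ref{sec:prelim} recalls good observation schemes. Section \ref{sec:main} describes the estimates and states the main result, which contains \cite[Proposition 4.2]{JN18}. All proofs are in the Appendix.

\section{Preliminaries: detectors in good observation schemes}\label{sec:prelim}

\subsection{Definitions}

Following \cite{GJN15,JN18}, a {\sl good observation scheme} (o.s.) consists of
\begin{itemize}
\item a Polish space $\Omega$ with a $\sigma$-finite Borel measure $P$ of full support;
\item probability densities $p_\mu(\omega)$ w.r.t. $P$, positive and continuous in $(\mu,\omega)$, where $\mu$ runs through a relatively open convex subset $\cM$ of a Euclidean space;
\item a finite-dimensional linear space $\cF$ of continuous functions on $\Omega$, containing the constants and all functions $\ln(p_\mu/p_\nu)$, such that for every $\phi\in\cF$
\[
\Phi(\phi;\mu)=\ln\int e^{\phi}p_\mu\,dP
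\]
is finite and concave in $\mu\in\cM$.
\end{itemize}
The standard examples are the Gaussian, Poisson and Discrete schemes. For $\mu,\nu\in\cM$ we put
\[
H(\mu,\nu)=\ln\int\sqrt{p_\mu p_\nu}\,dP,\qquad \phi_{\mu\nu}=\tfrac12\ln(p_\mu/p_\nu)\in\cF.
\]
Direct substitution and the Cauchy--Schwarz inequality give, respectively,
\begin{align}
\Phi(-\phi_{\mu\nu};\mu)&=\Phi(\phi_{\mu\nu};\nu)=H(\mu,\nu),\label{eq:id}\\
\Phi(-\phi;\mu)+\Phi(\phi;\nu)&\ge 2H(\mu,\nu)\qquad\forall\phi\in\cF.\label{eq:cs}
\end{align}
Thus $2H$ is a pointwise minimum of concave functions. Being concave and finite on the relatively open set $\cM\times\cM$, it is continuous. Maximizing $H$ over a nonempty convex compact set is therefore a solvable convex problem.

\subsection{The detector of a closest pair}

\begin{proposition}\label{prop:det}
Let $M_1,M_2\subset\cM$ be nonempty convex compact sets, let $(\mu_*,\nu_*)$ maximize $H$ on $M_1\times M_2$, and put $H_*=H(\mu_*,\nu_*)$, $\phi_*=\phi_{\mu_*\nu_*}$. Then
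\[
\Phi(-\phi_*;\mu)\le H_*\quad\forall\mu\in M_1,\qquad\qquad \Phi(\phi_*;\nu)\le H_*\quad\forall\nu\in M_2.
\]
\end{proposition}
The statement is part of \cite[Theorem 2.1]{GJN15}. Our proof, in Section \ref{app:det}, perturbs the closest pair along a segment, in the spirit of the tests of Le Cam and Birg\'e for convex sets of distributions \cite{LC73,Bir13}.

\section{Estimating $N$-convex functions by bisection}\label{sec:main}

\subsection{The setting}

We are given a good o.s., a convex compact set $\cX\subset\bR^n$, an affine map $A:\cX\to\cM$, and a nonempty signal set $X=X_1\cup\dots\cup X_I$ with convex compact $X_i\subset\cX$. We are also given a continuous function $f:\cX\to\bR$ such that, for every real $a$, each of the sets $\{f\ge a\}$ and $\{f\le a\}$ comes with a representation as a union of at most $N$ closed convex sets. Finally, we know a segment $\Delta_0=[a_0,b_0]\supset f(X)$ with $a_0<b_0$.

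The observation $\omega^K=(\omega_1,\dots,\omega_K)$ is an i.i.d. sample from $p_{A(x)}$, with $x\in X$ unknown. We write $\Prob_x$ and $\bE_x$ for the corresponding probability and expectation. An estimate $\widehat f$ is {\sl $(\rho,\epsilon)$-reliable} if $\Prob_x\{|\widehat f-f(x)|>\rho\}\le\epsilon$ for all $x\in X$. Throughout, $\epsilon\in(0,1/2)$ is fixed. Near-optimality is measured against the following benchmark:
\begin{quote}
{\bf (R)} Some Borel estimate $\bar f$ using $\bar K$ observations is $(\bar\rho,\epsilon)$-reliable.
\end{quote}
For a positive integer $L$ we set
\[
K_*(L)=\left\lceil\frac{2\ln(2LNI/\epsilon)}{\ln\left([4\epsilon(1-\epsilon)]^{-1}\right)}\,\bar K\right\rceil .
\]

\subsection{Threshold tests}\label{sec:tests}

For reals $u<v$ we define a test $\cT_{u,v}$, which answers \Left\ or \Right, and its risk bound $\sigma(u,v)$. The construction is that of \cite{GJN15}, as used in \cite{JN18}.\footnote{We follow Section 4.1 of \cite{JN18}. Its restatement in Section 4.3.2 of that paper has two misprints: a minimum in place of a maximum, and the sign of the shift $\ln(g_i/h_j)$.} If $\{x\in X:f(x)\ge v\}$ is empty, the test always answers \Left. If this set is nonempty and $\{x\in X:f(x)\le u\}$ is empty, the test always answers \Right. In both cases $\sigma(u,v)=0$.

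Otherwise, intersecting the $X_i$ with the convex pieces of the level sets, we write
\[
\{x\in X:f(x)\ge v\}=\bigcup_i R_i,\qquad \{x\in X:f(x)\le u\}=\bigcup_j S_j,
\]
with at most $NI$ nonempty convex compact sets in each union. Let $H_{ij}$ and $\phi_{ij}$ be given by Proposition \ref{prop:det} for $M_1=A(R_i)$, $M_2=A(S_j)$. Let $\sigma=\sigma(u,v)$ be the spectral norm of the matrix $E$ with entries $E_{ij}=e^{KH_{ij}}>0$. By the Perron--Frobenius theorem, there are positive vectors $g,h$ with $Eh=\sigma g$ and $E^Tg=\sigma h$. The test answers \Right\ if and only if
\[
\max_i\min_j\psi_{ij}\ge0,\qquad\mbox{where}\quad \psi_{ij}=\sum_{t=1}^K\phi_{ij}(\omega_t)+\ln(g_i/h_j).
\]

We say that $\cT_{u,v}$ {\sl errs} if it answers \Right\ while $f(x)\le u$, or \Left\ while $f(x)\ge v$. In particular, no answer is an error when $u<f(x)<v$. Given $L$, we put
\[
\delta=\frac{\epsilon}{2L}
\]
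and call the pair $(u,v)$ {\sl good} if $u<v$ and $\sigma(u,v)\le\delta$. Goodness does not depend on the observations.

\begin{proposition}\label{prop:test}
{\rm (a)} For all $u<v$ and $x\in X$, one has $\Prob_x\{\cT_{u,v}\mbox{ errs}\}\le\sigma(u,v)$.

{\rm (b)} If {\bf (R)} holds and $K\ge K_*(L)$, then every pair $(u,v)$ with $v-u>2\bar\rho$ is good.
\end{proposition}
The proof is in Section \ref{app:test}. Nothing else about the o.s., $X$ or $f$ is used below.

\subsection{The estimates}

\subsubsection{Outline}

Fix $r>0$. To bisect a segment with midpoint $c$, we test $f(x)\le c-r$ against $f(x)\ge c+r$ and keep the half indicated by the answer. When $c$ is within $r$ of $f(x)$, the answer is unpredictable, and we may well discard $f(x)$. We therefore ask for less: the segment should keep touching the {\sl window} $[f(x)-r,f(x)+r]$. Contact can be lost only at a segment that contains an endpoint of the window, and only if the test errs there. At each depth, there are at most two such places.

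\subsubsection{Construction}\label{sec:constr}

\paragraph{Plain bisection.} The parameters are a positive integer $L$ and a real $r>0$. Starting from $[a,b]=\Delta_0$, repeat the following step $L+1$ times, always on the same sample:
\begin{quote}
Let $c=\frac12(a+b)$. If $(c-r,c+r)$ is not good, stop. Otherwise replace $[a,b]$ with its left or right half, according to the answer of $\cT_{c-r,c+r}$.
\end{quote}
The output is $\bar\Delta=[a-r,b+r]$, where $[a,b]$ is the last segment. The estimate is the midpoint of $\bar\Delta$.

\paragraph{Two-test bisection.} This is the Bisection estimate of \cite[Section 4.3.3]{JN18}. The parameters are a positive integer $L$ and a real $\varkappa>0$. Starting from $[a,b]=\Delta_0$, repeat the following step $L$ times, with $c=\frac12(a+b)$:
\begin{enumerate}
\item If $f<c$ on $X$, keep the left half; if $f>c$ on $X$, keep the right half. In either case the step is over.
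\item If $(a,c)$ or $(c,b)$ is not good, stop and output $[a,b]$. Otherwise move $u$ from $a$, and $v$ from $b$, towards $c$ in increments of $\varkappa$, for as long as $(u,c)$, respectively $(c,v)$, remains good. Thus $(u,c)$ and $(c,v)$ are good, while $(u+\varkappa,c)$ and $(c,v-\varkappa)$ are not.
\item Run $\cT_{u,c}$ and $\cT_{c,v}$. If they agree, keep the half they indicate. If not, stop and output $[u,v]$.
\end{enumerate}
If all $L$ steps are completed, the output is the last segment. The output is again denoted by $\bar\Delta$, and the estimate is its midpoint.

\subsubsection{Main result}

\begin{proposition}\label{prop:main}
In the setting above, the following holds.

{\rm (i) [reliability]} For both procedures, all values of their parameters, all $K$ and all $x\in X$,
\[
\Prob_x\{f(x)\in\bar\Delta\}\ge1-\epsilon.
\]

{\rm (ii) [near-optimality]} Assume {\bf (R)}, let $2\bar\rho<\rho<\frac12(b_0-a_0)$, and let
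\[
L=\left\lceil\log_2\frac{b_0-a_0}{2\rho}\right\rceil,\qquad K\ge K_*(L).
\]
Then plain bisection with $r=\rho/2$ and two-test bisection with $\varkappa=\rho-2\bar\rho$ are both $(\rho,\epsilon)$-reliable.

{\rm (iii) [sharp constant]} Assume {\bf (R)}. For all $L\ge1$, $K\ge K_*(L)$ and $r>\bar\rho$, plain bisection is $\left(r+2^{-L-2}(b_0-a_0),\epsilon\right)$-reliable. In particular, if $\bar\rho<\rho<\frac12(b_0-a_0)$, it is $(\rho,\epsilon)$-reliable for
\[
r=\frac{\rho+\bar\rho}{2},\qquad L=\left\lceil\log_2\frac{b_0-a_0}{2(\rho-\bar\rho)}\right\rceil,\qquad K\ge K_*(L).
\]
\end{proposition}
The proof is in Section \ref{app:plain} for plain bisection and in Section \ref{app:two} for two-test bisection; neither section uses the other. The restriction $\rho<\frac12(b_0-a_0)$ is harmless, since otherwise the midpoint of $\Delta_0$ is $(\rho,0)$-reliable.

Items (i) and (ii) for two-test bisection are exactly \cite[Proposition 4.2]{JN18}. Plain bisection gives the same guarantees and builds at most $L+1$ tests, each from at most $(NI)^2$ convex programs. By contrast, rule 2 of two-test bisection may examine on the order of $(b_0-a_0)/\varkappa$ tests; in exchange, it selects the widths of its tests by itself.

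\subsection{Illustration: the factor 2}

Let $0<s\le\frac12$, $X=[0,1]\times[-s,s]$, $f(x)=x_1+x_2$, $\omega_t\sim\cN(x_1,1)$ and $\Delta_0=[-s,1+s]$, so that $N=I=1$. The signals $(x_1,s)$ and $(x_1,-s)$ produce the same distribution, so no estimate is $(\rho,\epsilon)$-reliable with $\rho<s$, whatever $K$ is. On the other hand, the sample mean satisfies {\bf (R)} for every $\bar\rho>s$ once $\bar K$ is large. Hence plain bisection attains every $\rho>s$, and the condition $\rho>\bar\rho$ in (iii) cannot be weakened to $\rho>\theta\bar\rho$ with $\theta<1$.

Now run two-test bisection on the signal $x=(\frac12+s,s)$, for which $f(x)=\frac12+2s$. At the first step $c=\frac12$. If the procedure stops by rule 2, the estimate is $\frac12$. Otherwise $u+v=1$ by symmetry. Since $f(x)\ge c$, the test $\cT_{u,c}$ answers \Right\ with probability at least $1-\delta$. Since $x$ is indistinguishable from $(\frac12+s,-s)$, where $f=c$, the test $\cT_{c,v}$ answers \Left\ with probability at least $1-\delta$. So with probability at least $1-2\delta>\epsilon$ the estimate is $\frac12$ and the error is $2s$, for all $K$, $L$ and $\varkappa$. The factor 2 in \cite{JN18} is thus a property of the estimate and not of its analysis.

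\begin{thebibliography}{99}
\bibitem{Bir13} L. Birg\'e. Robust tests for model selection. In {\sl From Probability to Statistics and Back: High-Dimensional Models and Processes}, IMS Collections 9, 47--64, 2013.
\bibitem{CL04} T. T. Cai and M. G. Low. Minimax estimation of linear functionals over nonconvex parameter spaces. {\sl Ann. Statist.} 32:552--576, 2004.
\bibitem{Don94} D. L. Donoho. Statistical estimation and optimal recovery. {\sl Ann. Statist.} 22:238--270, 1994.
\bibitem{DL91} D. L. Donoho and R. C. Liu. Geometrizing rates of convergence, II. {\sl Ann. Statist.} 19:633--667, 1991.
\bibitem{GJN15} A. Goldenshluger, A. Juditsky and A. Nemirovski. Hypothesis testing by convex optimization. {\sl Electron. J. Statist.} 9:1645--1712, 2015.
\bibitem{GP23} L. Gretta and E. Price. Sharp noisy binary search with monotonic probabilities. arXiv:2311.00840, 2023.
\bibitem{JN09} A. Juditsky and A. Nemirovski. Nonparametric estimation by convex programming. {\sl Ann. Statist.} 37:2278--2300, 2009.
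\bibitem{JN18} A. Juditsky and A. Nemirovski. Near-optimal recovery of linear and $N$-convex functions on unions of convex sets. arXiv:1804.00355, 2018.
\bibitem{JN20} A. Juditsky and A. Nemirovski. {\sl Statistical Inference via Convex Optimization}. Princeton University Press, 2020.
\bibitem{KK07} R. M. Karp and R. Kleinberg. Noisy binary search and its applications. In {\sl Proc. 18th ACM-SIAM Symposium on Discrete Algorithms}, 2007.
\bibitem{LC73} L. Le Cam. Convergence of estimates under dimensionality restrictions. {\sl Ann. Statist.} 1:38--53, 1973.
\bibitem{PW19} Y. Polyanskiy and Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:det}}\label{app:det}

Let $\mu\in M_1$. For $0<t\le1$ put $\mu_t=(1-t)\mu_*+t\mu\in M_1$ and $\phi_t=\phi_{\mu_t\nu_*}$. By (\ref{eq:id}) and the maximality of $H_*$,
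\[
\Phi(-\phi_t;\mu_t)=\Phi(\phi_t;\nu_*)=H(\mu_t,\nu_*)\le H_*.
\]
By (\ref{eq:cs}), it follows that $\Phi(-\phi_t;\mu_*)\ge2H_*-\Phi(\phi_t;\nu_*)\ge H_*$. The concave function $\Phi(-\phi_t;\cdot)$ is thus at least $H_*$ at $\mu_*$ and at most $H_*$ at $\mu_t$, so it is at most $H_*$ at $\mu$. As $t\to0$ we have $\phi_t\to\phi_*$ pointwise, and Fatou's lemma yields $\Phi(-\phi_*;\mu)\le H_*$. The second inequality follows by exchanging $M_1$ and $M_2$. \qed

\subsection{Proof of Proposition \ref{prop:test}}\label{app:test}

The two constant tests never err and have $\sigma=0$, so we assume that both hypotheses are nonempty.

\paragraph{1$^0$.} If $x\in R_i$, an error implies that $\psi_{ij}<0$ for some $j$. By Markov's inequality, independence and Proposition \ref{prop:det}, this has probability at most
\[
\sum_j\bE_x e^{-\psi_{ij}}\le\sum_jE_{ij}h_j/g_i=\sigma.
\]
If $x\in S_j$, an error implies that $\psi_{ij}\ge0$ for some $i$, which has probability at most $\sum_i\bE_xe^{\psi_{ij}}\le\sum_iE_{ij}g_i/h_j=\sigma$. For all other $x\in X$ there are no errors. This proves (a).

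\paragraph{2$^0$.} For (b) we use Le Cam's two-point argument \cite{LC73}. Let $H_{ij}$ be attained at $x\in R_i$, $x'\in S_j$, and let $G=\{\omega^{\bar K}:\bar f(\omega^{\bar K})\ge\frac12(u+v)\}$. Since $v-u>2\bar\rho$, assumption {\bf (R)} shows that $\alpha=1-\Prob_x(G)$ and $\beta=\Prob_{x'}(G)$ are at most $\epsilon$. The quantity $e^{\bar KH_{ij}}$ is the integral of the geometric mean of the two densities of $\omega^{\bar K}$. Applying the Cauchy--Schwarz inequality on $G$ and on its complement, and then in $\bR^2$, we get
\[
e^{\bar KH_{ij}}\le\sqrt{\beta(1-\alpha)}+\sqrt{\alpha(1-\beta)}\le\sqrt{(\alpha+\beta)(2-\alpha-\beta)}\le\sqrt{4\epsilon(1-\epsilon)},
\]
where the last step uses $\alpha+\beta\le2\epsilon<1$. As $E$ has at most $NI$ rows and columns and $K\ge K_*(L)$,
\[
\sigma\le NI\max_{i,j}E_{ij}\le NI\,[4\epsilon(1-\epsilon)]^{K/(2\bar K)}\le\frac{\epsilon}{2L}=\delta.\eqno\Box
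\]

\subsection{Proof of Proposition \ref{prop:main}: plain bisection}\label{app:plain}

Fix $x\in X$, and let $y=f(x)$ and $W=[y-r,y+r]$. A segment obtained from $\Delta_0$ by $\ell$ halvings is {\sl dyadic of depth $\ell$}. Call a dyadic segment of depth at most $L$ {\sl critical} if exactly one of its two closed halves meets $W$. This notion does not involve the observations.

\paragraph{1$^0$.} {\sl There are at most $2L$ critical segments.} Let $[a,b]$ be critical, with midpoint $c$. According to whether its left or its right half meets $W$, we have
\begin{equation}\label{eq:crit}
a\le y+r<c\qquad\mbox{or}\qquad c<y-r\le b.
\end{equation}
Each of these conditions holds for at most one dyadic segment of a given depth, so depths $2,\dots,L$ contribute at most $2(L-1)$. Of the three segments of depths 0 and 1, at most two are critical: if $\Delta_0$ is critical, one of its halves misses $W$ and so is not critical.

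\paragraph{2$^0$.} We have $y\in\bar\Delta$ if and only if the last segment meets $W$. The initial segment does meet $W$. So if $y\notin\bar\Delta$, some step passes from a segment meeting $W$ to a half that misses $W$. That segment is critical. By (\ref{eq:crit}), its test either answered \Right\ while $y<c-r$, or answered \Left\ while $y>c+r$; that is, it erred. Moreover, its pair $(c-r,c+r)$ is good, since the test was run. The event $y\notin\bar\Delta$ therefore implies an error in one of at most $2L$ tests fixed in advance, each with $\sigma\le\delta$. By Proposition \ref{prop:test}(a), its probability is at most $2L\delta=\epsilon$. This is (i).

\paragraph{3$^0$.} Under the assumptions of (iii), all pairs $(c-r,c+r)$ are good by Proposition \ref{prop:test}(b). Hence all $L+1$ steps are completed, and $\bar\Delta$ has half-length $r+2^{-L-2}(b_0-a_0)$. Together with (i), this proves the first claim of (iii). The half-length is at most $\frac12(\rho+\bar\rho)+\frac12(\rho-\bar\rho)=\rho$ for the parameters displayed in (iii). For those of (ii), we have $r=\rho/2>\bar\rho$, and the half-length is at most $\rho/2+\rho/2=\rho$. \qed

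\subsection{Proof of Proposition \ref{prop:main}: two-test bisection}\label{app:two}

Here the window shrinks to the point $y=f(x)$, and there is one relevant segment per depth, carrying two tests. What follows is a condensed form of the argument of \cite{JN18}.

\paragraph{1$^0$.} Let $D_0=\Delta_0$, and let $D_{\ell+1}$ be the half of $D_\ell$ containing $y$, the left one in case of a tie. Rule 2 attaches at most two tests to each of $D_0,\dots,D_{L-1}$. These tests do not depend on the observations and have $\sigma\le\delta$, so with probability at least $1-2L\delta=1-\epsilon$ none of them errs. On this event, consider a step made from $D_\ell$. Rule 1 can only lead to $D_{\ell+1}$, and rule 2 can only output $D_\ell\ni y$. In rule 3, two answers \Right\ imply $y>c$, and two answers \Left\ imply $y<c$, so agreement leads to $D_{\ell+1}$. Any answer \Right\ implies $y>u$, and any answer \Left\ implies $y<v$, so disagreement gives $y\in[u,v]$. By induction $y\in\bar\Delta$, which is (i).

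\paragraph{2$^0$.} Under the assumptions of (ii), Proposition \ref{prop:test}(b) shows that a pair $(u',v')$ which is not good satisfies $v'-u'\le2\bar\rho$. Hence a stop by rule 2 leaves a segment of half-length at most $2\bar\rho<\rho$. At a stop by rule 3, both $c-u$ and $v-c$ are at most $2\bar\rho+\varkappa=\rho$. After $L$ completed steps, the half-length is $2^{-L-1}(b_0-a_0)\le\rho$. In all cases $\bar\Delta$ has half-length at most $\rho$, and (ii) follows from (i). \qed

\end{document}
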